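\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools,bm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\roman*.}, ref={(\roman*)}}

\let\epsilon\varepsilon
\newcommand{\df}{\stackrel{\text{def}}{=}}
\newcommand{\rn}{\bm}
\newcommand{\symdiff}{\mathbin{\triangle}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Lit}{Lit}
\DeclareMathOperator{\VC}{VC}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\loss}{loss}
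\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Canonical Stable Regularity: Ultrametric Structure\\
       and Tight Littlestone Bounds for Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The stable regularity lemma of Malliaris and Shelah divides a graph of bounded Littlestone dimension into polynomially many
  parts with no irregular pairs, and Coregliano and Jeronimo recently found the exact exponent of this polynomial. Their
  constructions make arbitrary choices, so the output ignores the symmetries of the graph. For this reason they say nothing
  about the arithmetic form of the lemma, in which the parts must be the cosets of a subgroup.

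  In this paper, we show that the choices can be avoided without changing the exponent. Every graph of Littlestone dimension at
  most $\ell$ has a canonical, that is, isomorphism-invariant, family of $O_\ell(\epsilon^{-\ell}\log(1/\eta))$ disjoint
  $\epsilon$-good sets covering all but an $\eta$-fraction of its vertices. For fixed parameters, this family is computed
  deterministically in cubic time. The random partition behind it is also universal: every $\delta$-good partition refines it,
  up to an expected $2^{O(\ell)}\delta/\epsilon$ fraction of the vertices.

  As a consequence, bounds for stable graphs transfer to stable subsets of groups, and we determine the exponent of the stable
  arithmetic regularity lemma of Terry--Wolf and Conant--Pillay--Terry. Namely, for every subset $A$ of Littlestone dimension at
  most $\ell$ of any finite group, there is a subgroup of index $O_\ell(\epsilon^{-\ell})$ such that $A$ has density at most
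  $\epsilon$ or at least $1-\epsilon$ in every right coset. The exponent $\ell$ is optimal, already for abelian groups.

  The main new ingredient is a metric characterization of stability. A set system has finite Littlestone dimension $\ell$ if and
  only if all of its $L^1$ metrics are within a common constant factor of ultrametrics, and the worst-case constant is
  $2^{\Theta(\ell)}$.
\end{abstract}

\tableofcontents

\section{Introduction}

A regularity lemma summarizes a large graph by a partition of its vertices into few parts, between which the edges behave in a
simple way. The partition is normally built by finding a witness of irregularity, refining along it, and repeating. Different
witnesses lead to different partitions, so the summary depends on the run of the algorithm as well as on the graph. In
particular, a symmetry of the graph need not be a symmetry of its summary.

For general graphs, Szemer\'edi's lemma~\cite{Sz78} requires a tower-type number of parts~\cite{Gow97} and must allow some
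irregular pairs. Bounded VC dimension makes the number of parts polynomial~\cite{AFN07,LS10,FPS19}. Bounded Littlestone
dimension, or equivalently the absence of large half-graphs, also removes the irregular pairs. This is the stable regularity
lemma of Malliaris and Shelah~\cite{MS14}. Its parts are $\epsilon$-good, meaning that each vertex of the graph is adjacent to at
most an $\epsilon$-fraction or at least a $(1-\epsilon)$-fraction of each part. Coregliano and Jeronimo~\cite{CJ26} gave
efficient algorithms for this lemma and showed that, in Littlestone dimension $\ell$, the optimal number of good parts is
$\epsilon^{-\ell}$ up to a logarithmic factor, and $(1+o(1))\epsilon^{-\ell-1}$ for equipartitions.

Symmetry becomes essential in the arithmetic setting introduced by Green~\cite{Gre05}. There one is given a subset $A$ of a group,
and one wants a regular partition of its Cayley graph that is invariant under translations, that is, a partition into cosets.
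Terry and Wolf~\cite{TW19,TW20} proved that a stable subset of a finite abelian group has a subgroup of index
$\exp(\epsilon^{-O(1)})$ in every coset of which its density is within $\epsilon$ of $0$ or $1$. Conant, Pillay and
Terry~\cite{CPT20} extended this to all finite groups, without explicit bounds. Conant~\cite{Con21} then obtained a polynomial
index, with an exponent that grows very rapidly with the stability parameter. None of these theorems is deduced from the lemma
for graphs, because the partitions that lemma provides have no reason to be invariant.

This is the source of our first question.

\begin{center}
  \emph{Does a stable graph have a canonical regular partition of polynomial size?}
\end{center}

Under bounded VC dimension alone the answer is no (Remark~\ref{rmk:circle}). For stable graphs we show that the answer is yes,
with the optimal exponent of~\cite{CJ26}.

\begin{theorem}[Canonical stable regularity, informal]\label{thm:introcanon}
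  For every $\ell\geq 1$ and $\epsilon,\eta\in(0,1/2)$, there is a deterministic $O_{\ell,\epsilon}(n^3)$-time algorithm that,
  given an $n$-vertex graph $G$ with $\Lit(G)\leq\ell$, outputs at most
  \begin{gather*}
    2^{O(\ell^2)}\cdot\epsilon^{-\ell}\cdot\ln(1/\eta)
  \end{gather*}
  disjoint $\epsilon$-good sets covering all but $\eta n$ vertices. Every isomorphism $G\to G'$ maps the output for $G$ to the
  output for $G'$.

  Moreover, $G$ has a canonical random partition $\cP$ into $\epsilon$-good sets, every outcome of which is invariant under
  $\Aut(G)$, with the following property. For every $\delta$, every partition into $\delta$-good sets refines $\cP$ after the
  removal of an expected $2^{O(\ell)}(\delta/\epsilon)n$ vertices.
\end{theorem}

The second statement says that a stable graph has an essentially coarsest good partition, once a constant factor in the error is
allowed. It compares the output with the best partition of the given graph, and so it lets us carry bounds from graphs to groups.
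This brings us to the arithmetic counterpart of the question settled in~\cite{CJ26}.

\begin{center}
  \emph{What is the exponent in the stable arithmetic regularity lemma?}
\end{center}

\begin{theorem}[Tight stable arithmetic regularity, informal]\label{thm:introgroup}
  Let $A$ be a subset of a finite group whose left translates have Littlestone dimension at most $\ell$. For every
  $\epsilon\in(0,1/2)$, there is a subgroup $H$ of index at most
  \begin{gather*}
    2^{O(\ell^2)}\cdot\epsilon^{-\ell}
  \end{gather*}
  such that $A$ has density at most $\epsilon$ or at least $1-\epsilon$ in every right coset of $H$. Conversely, for every
  $\ell\geq1$ there are arbitrarily large abelian examples in which the index must be at least
  $(1-o_{\epsilon\to0}(1))\cdot\epsilon^{-\ell}$.
\end{theorem}

The subgroup is preserved by every group automorphism that preserves $A$, so it is normal when $A$ is a union of conjugacy
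classes. We also obtain a Freiman-type theorem for finite stable subsets of arbitrary groups, whose exponent is the VC dimension
(Theorem~\ref{thm:freiman}), and we show that a vertex-primitive stable graph has degree or co-degree $O_\ell(n^{1-1/\ell})$
(Corollary~\ref{cor:primitive}).

All of these results rest on one inequality. Haussler's theorem~\cite{Hau95} describes bounded VC dimension geometrically, by
bounding packing numbers for all measures at once. Stability has a geometric description of the same kind: small steps never add
up to a large distance, however many of them are taken.

\begin{theorem}[Stability is ultrametricity, informal]\label{thm:introultra}
  A set system $\cH$ has finite Littlestone dimension if and only if there is a constant $C$ such that, for every measure $\mu$,
  every $m\geq 1$ and all $H_0,\ldots,H_m\in\cH$,
  \begin{gather*}
    \mu(H_0\symdiff H_m)\leq C\cdot\max_{i\in[m]}\mu(H_{i-1}\symdiff H_i).
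  \end{gather*}
  The least $C$ that works for all systems of Littlestone dimension at most $\ell$ lies between $2^{\ell+1}-2$ and $2^{44\ell}$.
\end{theorem}

Our bounds are tight in the exponent of $\epsilon$. We do not determine the best leading factor, for which we get
$2^{O(\ell^2)}$, whereas the non-canonical partitions of~\cite{CJ26} have $1+o(1)$. As in~\cite{CJ26}, we measure stability by
Littlestone dimension throughout; for sets with no half-graph of size $k$, one can substitute Hodges' bound
$\ell\leq 2^{O(k)}$~\cite{Hod93}.

\paragraph{Related work.} The closest earlier argument is that of Conant~\cite{Con21}, who uses stability to find a scale at
which an approximate stabilizer of $A$ is a subgroup. His search passes through polynomially separated scales, which is what
makes the exponent large. Theorem~\ref{thm:introultra} gives a subgroup within a constant factor of any prescribed scale. The use
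of Haussler's theorem to show that approximate stabilizers are large is due to Alon, Fox and Zhao~\cite{AFZ19}, and Freiman-type
theorems for stable sets were proved in~\cite{MPW21,Con21}.

In the limit, a canonical form of stable regularity is implicit in the decomposition of a Keisler measure into types used by
Malliaris and Pillay~\cite{MP16}, which gives no bounds. For general graphs, Szegedy's spectral regularity lemma~\cite{Sze11}
provides an invariant low-rank approximation, but not an invariant partition. The uniqueness of regular partitions was studied by
Alon, Shapira and Stav~\cite{ASS09}.

For the counting measure, Gajarsk\'y and McCarty~\cite{GM24} showed that in a graph without large half-graphs, a chain of vertices
whose consecutive neighborhoods differ in at most $s$ places has endpoints at a distance bounded in terms of $s$. What we need,
and what Theorem~\ref{thm:introultra} adds, is a bound linear in $s$. Metric spaces satisfying such a bound are called uniformly
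disconnected~\cite{DS97}. Our proof uses trees that tolerate a constant rate of errors. The idea of controlling such trees by
online learning comes from Malliaris and Moran~\cite{MM24}, and the encoding we use is that of Ben-David, P\'al and
Shalev-Shwartz~\cite{BPS09}. Our algorithm combines two standard tools: single-linkage clustering, whose canonical nature is
emphasized in~\cite{CM10}, and random thresholds, as in metric decompositions such as~\cite{CKR05}. Finally, ranks that single
out distinguished majority predictors also appear in private learning, most recently in the work of Moran and Yan~\cite{MY26}.

\section{Preliminaries}

\begin{notation}
  We write $[m]\df\{1,\ldots,m\}$. A \emph{bipartite graph} is a triple $G=(V,T,E)$, where $V$ and $T$ are finite non-empty sets
  and $E\subseteq V\times T$. We call the elements of $V$ \emph{vertices} and the elements of $T$ \emph{tests}, and we set
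  $n\df\abs{V}$. The neighborhoods of $v\in V$ and $x\in T$ are $N(v)\subseteq T$ and $N(x)\subseteq V$. For non-empty
  $U\subseteq V$, the bipartite graph $G\vert_U$ keeps the vertices of $U$ and all tests.

  An \emph{isomorphism} is a pair of bijections, one between vertices and one between tests, that preserves edges and non-edges.
  We say that $G$ is \emph{transitive} if $\Aut(G)$ acts transitively on $V$. An ordinary graph is treated as the bipartite graph
  in which $T$ is a copy of $V$, so all results below apply to ordinary graphs and their isomorphisms. Running times count
  arithmetic operations.
\end{notation}

\begin{definition}[VC dimension and Littlestone dimension]
  Let $\cH$ be a non-empty family of subsets of $X$. Its \emph{VC dimension} $\VC(\cH)$ is the supremum of the sizes of finite
  sets $Y\subseteq X$ such that every subset of $Y$ has the form $H\cap Y$ with $H\in\cH$.

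  A \emph{$t$-Littlestone tree} consists of points $x_\sigma\in X$, indexed by binary strings of length less than $t$, and sets
  $H_\tau\in\cH$, indexed by $\tau\in\{0,1\}^t$, such that $x_{\tau_1\cdots\tau_{i-1}}\in H_\tau$ if and only if $\tau_i=1$. The
  \emph{Littlestone dimension} $\Lit(\cH)$ is the supremum of the $t$ for which such a tree exists. For a bipartite graph, we set
  $\Lit(G)\df\Lit(\{N(v)\mid v\in V\})$.
\end{definition}

\begin{definition}[Goodness]
  Let $\epsilon\in(0,1/2)$ and let $U\subseteq V$ be non-empty. A test $x$ \emph{$\epsilon$-splits} $U$ if
  $\epsilon\abs{U}<\abs{N(x)\cap U}<(1-\epsilon)\abs{U}$. The set $U$ is \emph{$\epsilon$-good} if no test $\epsilon$-splits it.
\end{definition}

In an ordinary graph, the edge density between two $\epsilon$-good sets is within $2\epsilon+O(\epsilon^2)$ of $0$ or
$1$~\cite[Section~4]{CJ26}. Thus a family of good sets has no irregular pairs.

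\begin{definition}[Invariance and loss]
  A family of subsets of $V$ is \emph{invariant} if every automorphism of $G$ permutes its members. For a partition $\cP$ of $V$
  and $W\subseteq V$, let
  \begin{gather*}
    \loss(W,\cP)\df\abs{W}-\max_{P\in\cP}\abs{W\cap P}
  \end{gather*}
  be the number of vertices that must be removed from $W$ for it to fit in one part.
\end{definition}

\begin{definition}[Regular subgroups]
  Let $A$ be a subset of a group $\Gamma$. We write $\Lit(A)$ and $\VC(A)$ for the dimensions of the family
  $\{gA\mid g\in\Gamma\}$. If $\Gamma$ is finite, a subgroup $H$ is \emph{$\epsilon$-regular} for $A$ if
  $\abs{A\cap Hx}/\abs{H}\in[0,\epsilon]\cup[1-\epsilon,1]$ for every $x\in\Gamma$.
\end{definition}

\begin{definition}[Separation rank]\label{def:rank}
  Let $G$ be a bipartite graph. For a finite measure $\mu$ on $T$, define the pseudometric
  $d_\mu(u,v)\df\mu(N(u)\symdiff N(v))$ on $V$.
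  \begin{enumerate}[label={\arabic*.}]
  \item Two sets $U_0,U_1\subseteq V$ are \emph{well separated} if there are a finite measure $\mu$ on $T$ and \emph{centers}
    $u_0\in U_0$, $u_1\in U_1$ such that $D\df d_\mu(u_0,u_1)$ is positive and $d_\mu(u_b,u)\leq D/10$ for all $b\in\{0,1\}$ and
    $u\in U_b$. Such sets are disjoint, by the triangle inequality.
  \item The \emph{separation rank} $\rk(U)$ of a non-empty $U\subseteq V$ is the largest $r$ for which there are sets $U_\sigma$,
    indexed by binary strings of length at most $r$, such that $U_\varnothing=U$ and, whenever $\abs{\sigma}<r$, the sets
    $U_{\sigma0}$ and $U_{\sigma1}$ are well separated subsets of $U_\sigma$. Different nodes $\sigma$ may use different
    measures.
  \end{enumerate}
\end{definition}

\begin{notation}
  Throughout, $\ell$ is a positive integer and
  \begin{align*}
    C & \df 20^{10\ell}\leq 2^{44\ell}, & L & \df 400\ell C=2^{O(\ell)}.
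  \end{align*}
\end{notation}

\subsection{Proof Overview}

\subsubsection*{Why extraction is not canonical}

To find a good subset of $U$, Malliaris and Shelah pick a test that splits $U$ and keep a side of smaller Littlestone dimension.
This ends after at most $\ell$ steps, but each step picks one test among many. The obvious symmetric alternative is to refine by
all splitting tests at once. That can cut $U$ into singletons, because each test may be wrong on a few vertices of a good set,
and different tests are wrong on different vertices.

\subsubsection*{The new ingredient: stable metrics are nearly ultrametric}

We instead join two vertices when they disagree on at most an $s$-fraction of the splitting tests, and take connected components.
This involves no choices. The danger is that a component could have large diameter, as it does in a half-graph.

Stability rules this out. A chain of short steps between distant endpoints has two well separated end segments, each of which is
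again such a chain. A component of diameter $D$ therefore has separation rank $\Omega(\log(D/s))$. On the other hand, sampling one
test at each node of a tree of well separated sets gives a Littlestone tree with an error rate of $1/10$, and an encoding argument
shows that such a tree has height $O(\ell)$. Hence $D\leq 2^{O(\ell)}s$.

\subsubsection*{Splitting at a random threshold}

We repeat this clustering on all parts that are not yet $\epsilon$-good, with a fresh random threshold in each round. Two
estimates then compete. In a part that is not $\epsilon$-good, the average distance is at least $\epsilon$, so a random vertex
lands in a part of smaller rank with probability $\Omega(\epsilon/C)$. An average vertex is therefore finished after $L/\epsilon$
rounds. In a $\delta$-good set, the average distance is at most $2\delta$ under \emph{every} probability measure on tests, so one
round separates about a $2\delta$-fraction of its pairs at most. If $\delta$ is much smaller than $\epsilon/L$, the process ends
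before it has done much damage to the $\delta$-good sets.

\subsubsection*{From graphs to groups}

The arbitrary choices now occur only in the analysis. Extraction shows that large $\delta$-good sets exist, and the process,
which never sees them, must output parts of comparable size. In a Cayley graph an invariant partition consists of the cosets of a
subgroup, so a large part gives a subgroup of small index.

\subsubsection*{The lower bound}

After a change of coordinates, the translates of a paraboloid in $\FF_q^\ell$ are affine hyperplanes. They have Littlestone
dimension at most $\ell$, and for small $\epsilon<1/q$ their only $\epsilon$-good sets are singletons.

\section{Basic facts}

We use three published results.

\begin{lemma}[Littlestone~\cite{Lit88}]\label{lem:SOA}
  If $\Lit(\cH)\leq\ell$, there is a deterministic predictor which, given labeled points $(x_1,y_1),\ldots,(x_{i-1},y_{i-1})$ and
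  a new point $x_i$, guesses $y_i\in\{0,1\}$, and which makes at most $\ell$ mistakes on every sequence labeled by the indicator
  function of a member of $\cH$.
\end{lemma}

\begin{lemma}[{Shelah; see Hodges~\cite[Lemma~6.7.9]{Hod93}}]\label{lem:Hodges}
  If $\Lit(\cH)=\infty$, then for every $t$ there are $H_1,\ldots,H_t\in\cH$ and points $x_1,\ldots,x_t$ such that $x_j\in H_i$
  if and only if $i\leq j$.
\end{lemma}

\begin{lemma}[Haussler~\cite{Hau95}]\label{lem:Haussler}
  Let $X$ be finite, let $\gamma\in(0,1]$ and let $\cH$ be a family of subsets of $X$ with $\VC(\cH)\leq d$. If
  $\abs{H\symdiff H'}\geq\gamma\abs{X}$ for all distinct $H,H'\in\cH$, then $\abs{\cH}\leq e(d+1)(2e/\gamma)^d$.
\end{lemma}

The next lemma is also known. We include its short proof.

\begin{lemma}[Extraction~\cite{MS14,CJ26}]\label{lem:ext}
  If $\Lit(G)\leq\ell$ and $\delta\in(0,1/2)$, then every non-empty $U\subseteq V$ contains a $\delta$-good set of size at least
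  $\delta^\ell\abs{U}$.
\end{lemma}

\begin{proof}
  Suppose a test $x$ $\delta$-splits $U$. Both $U\cap N(x)$ and $U\setminus N(x)$ have size greater than $\delta\abs{U}$. The
  restriction of $G$ to one of them has Littlestone dimension less than $\Lit(G\vert_U)$, since otherwise we could join two trees
  of that height under the root $x$. Replace $U$ by this side and repeat. There are at most $\ell$ steps.
\end{proof}

\begin{lemma}\label{lem:rankbasic}
  If $\varnothing\neq U'\subseteq U$, then $\rk(U')\leq\rk(U)$. If $U_0,U_1\subseteq U$ are well separated, then
  $\min\{\rk(U_0),\rk(U_1)\}<\rk(U)$.
\end{lemma}

\begin{proof}
  For the first claim, replace the root of a tree for $U'$ by $U$. For the second, truncate trees for $U_0$ and $U_1$ to the
  smaller of their heights and join them under the root $U$.
\end{proof}

\section{The ultrametric theorem}

\begin{proposition}[Rank bound]\label{prop:rank}
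  If $\Lit(G)\leq\ell$, then $\rk(V)\leq 10\ell$.
\end{proposition}

\begin{proof}
  Suppose that $r\df\rk(V)>10\ell$, and let $(U_\sigma)_\sigma$ be as in Definition~\ref{def:rank}. For $\abs{\sigma}<r$, let
  $\mu_\sigma$ be the measure and let $u_{\sigma,0},u_{\sigma,1}$ be the centers witnessing that $U_{\sigma0}$ and $U_{\sigma1}$
  are well separated. For each $\tau\in\{0,1\}^r$, fix a vertex $v_\tau\in U_\tau$.

  For each $\sigma$ with $\abs{\sigma}<r$, pick a test $x_\sigma$ at random from $N(u_{\sigma,0})\symdiff N(u_{\sigma,1})$, with
  probability proportional to $\mu_\sigma$. Given $\tau\in\{0,1\}^r$ and $i\in[r]$, put $\sigma=\tau_1\cdots\tau_{i-1}$ and let
  $a_i(\tau)$ be the indicator of the event $x_\sigma\in N(v_\tau)\symdiff N(u_{\sigma,\tau_i})$. Since
  $v_\tau\in U_{\sigma\tau_i}$, we have
  \begin{gather*}
    \PP[a_i(\tau)=1]
    \leq\frac{d_{\mu_\sigma}(v_\tau,u_{\sigma,\tau_i})}{d_{\mu_\sigma}(u_{\sigma,0},u_{\sigma,1})}
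    \leq\frac1{10}.
  \end{gather*}
  We can therefore fix the tests so that the average of $a_i(\tau)$ over all $\tau$ and $i$ is at most $1/10$.

  For each $\tau$, run the predictor of Lemma~\ref{lem:SOA} on $x_\varnothing,x_{\tau_1},\ldots,x_{\tau_1\cdots\tau_{r-1}}$,
  labeled by membership in $N(v_\tau)$. Let $m_i(\tau)$ indicate a mistake in round $i$. The average of $m_i(\tau)$ over all
  $\tau$ and $i$ is at most $\ell/r<1/10$.

  We claim that the $2r$ bits $a_i(\tau)$ and $m_i(\tau)$ determine $\tau$. Suppose we have recovered
  $\sigma=\tau_1\cdots\tau_{i-1}$ and the first $i-1$ labels. Then we know $x_\sigma$ and the predictor's next guess, so
  $m_i(\tau)$ tells us whether $x_\sigma\in N(v_\tau)$. Next, $a_i(\tau)$ tells us whether $x_\sigma\in N(u_{\sigma,\tau_i})$.
  This determines $\tau_i$, because $x_\sigma$ lies in exactly one of $N(u_{\sigma,0})$ and $N(u_{\sigma,1})$.

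  Let $\rn{\tau}$ be uniform in $\{0,1\}^r$, so that it has entropy $r$, and let $h_2$ be the binary entropy function. Entropy is
  subadditive, and $h_2$ is concave on $[0,1]$ and increasing on $[0,1/2]$. The claim thus gives
  \begin{gather*}
    r\leq\sum_{i=1}^r h_2\bigl(\EE[a_i(\rn{\tau})]\bigr)+\sum_{i=1}^r h_2\bigl(\EE[m_i(\rn{\tau})]\bigr)
    \leq 2r\cdot h_2(1/10).
  \end{gather*}
  This is a contradiction, as $h_2(1/10)<0.47$.
\end{proof}

\begin{lemma}[Long chains have large rank]\label{lem:chain}
  Let $\mu$ be a finite measure on $T$, let $s\geq0$ and let $v_0,\ldots,v_m\in V$ satisfy $d_\mu(v_{i-1},v_i)\leq s$ for all
  $i\in[m]$. If $j\geq0$ is an integer and $d_\mu(v_0,v_m)>20^j s$, then $\rk(\{v_0,\ldots,v_m\})\geq j+1$.
\end{lemma}

\begin{proof}
  Let $D\df d_\mu(v_0,v_m)>0$. We use induction on $j$. For $j=0$, the singletons $\{v_0\}$ and $\{v_m\}$ are well separated.

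  For $j\geq1$, let $p$ be the largest index such that $d_\mu(v_0,v_i)\leq D/10$ for all $i\leq p$. Then $p<m$ and
  $d_\mu(v_0,v_{p+1})>D/10$, so
  \begin{gather*}
    d_\mu(v_0,v_p)>\frac D{10}-s\geq(2\cdot20^{j-1}-1)s\geq20^{j-1}s.
  \end{gather*}
  By induction, $U_0\df\{v_0,\ldots,v_p\}$ has rank at least $j$. The same argument from the other end gives a final segment
  $U_1$ of rank at least $j$, all of whose vertices are within $D/10$ of $v_m$. The two sets are well separated, with centers
  $v_0$ and $v_m$, so Lemma~\ref{lem:rankbasic} completes the induction.
\end{proof}

\begin{theorem}[Ultrametric theorem]\label{thm:ultra}
  Let $\cH$ be a family of measurable sets in a space with measure $\mu$, and suppose that $\Lit(\cH)\leq\ell$. Then for every
  $m\geq1$ and all $H_0,\ldots,H_m\in\cH$,
  \begin{gather}\label{eq:ultra}
    \mu(H_0\symdiff H_m)\leq C\cdot\max_{i\in[m]}\mu(H_{i-1}\symdiff H_i).
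  \end{gather}
\end{theorem}

\begin{proof}
  We may assume that the maximum $s$ on the right-hand side is finite and that the $H_i$ are not all equal. Let $T$ be the set of
  non-empty cells of the Venn diagram of $H_0,\ldots,H_m$ that lie in $\bigcup_i(H_{i-1}\symdiff H_i)$. These cells have finite
  measure. Form a bipartite graph with vertices $0,\ldots,m$, joining $i$ to the cells contained in $H_i$. Choosing a point in
  each cell shows that it has Littlestone dimension at most $\ell$, and $d_\mu(i,j)=\mu(H_i\symdiff H_j)$ for all $i,j$. If
  $d_\mu(0,m)>20^{10\ell}s$, then Lemma~\ref{lem:chain} contradicts Proposition~\ref{prop:rank}.
\end{proof}

\begin{remark}
  Let $\rho(H,H')$ be the infimum, over all finite chains in $\cH$ from $H$ to $H'$, of the largest step of the chain.
  Concatenating chains shows that $\rho$ satisfies the ultrametric inequality, and Theorem~\ref{thm:ultra} says that
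  $\rho(H,H')\leq\mu(H\symdiff H')\leq C\rho(H,H')$.
\end{remark}

\section{The splitting process}

In this section we fix $\epsilon\in(0,1/2)$ and a bipartite graph $G$ with $\Lit(G)\leq\ell$. We call a non-empty set of vertices
\emph{bad} if it is not $\epsilon$-good. Let
\begin{align*}
  M & \df\lceil 20C/\epsilon\rceil, & S & \df\{1/M,2/M,\ldots,1\}.
\end{align*}
If $\rn{s}$ is uniform in $S$, then
\begin{gather}\label{eq:threshold}
  z-\frac1M\leq\PP[\rn{s}<z]\leq z\qquad\text{for every }z\in[0,1].
\end{gather}

\begin{definition}[Splitting process]\label{def:process}
  For a bad set $P$, let $T_P\neq\varnothing$ be the set of tests that $\epsilon$-split $P$, and let
  \begin{gather*}
    d_P(u,v)\df\frac{\abs{T_P\cap(N(u)\symdiff N(v))}}{\abs{T_P}}.
  \end{gather*}
  For $s\in S$, the \emph{$s$-components} of $P$ are the connected components of the graph on $P$ that joins $u$ and $v$ when
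  $d_P(u,v)\leq s$. We write $P_s(v)$ for the $s$-component containing $v$.

  A \emph{seed} is a finite or infinite sequence $(s_1,s_2,\ldots)$ in $S$. Given a seed, let $\cP_0\df\{V\}$, and obtain $\cP_i$
  from $\cP_{i-1}$ by replacing every bad part by its $s_i$-components. Let $B_i$ be the union of the bad parts of $\cP_i$.
\end{definition}

Good parts are never changed, so $B_{i+1}\subseteq B_i$. All parts use the same threshold in a given round, which is what the next
lemma needs.

\begin{lemma}[Equivariance]\label{lem:equiv}
  For every seed and every $i$, each isomorphism $G\to G'$ maps the partition $\cP_i$ of $G$ to the partition $\cP_i$ of $G'$. In
  particular, $\cP_i$ is invariant, and every automorphism maps $B_i$ onto itself.
\end{lemma}

\begin{proof}
  An isomorphism $\pi$ maps the tests that $\epsilon$-split $P$ onto those that $\epsilon$-split $\pi(P)$. Hence it preserves
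  badness, and for bad $P$ it is an isometry from $(P,d_P)$ to $(\pi(P),d_{\pi(P)})$. It therefore maps $s$-components to
  $s$-components. Now use induction on $i$.
\end{proof}

\begin{lemma}[Progress]\label{lem:progress}
  Let $P$ be bad, and let $\rn{v}\in P$ and $\rn{s}\in S$ be independent and uniform. Then
  \begin{gather*}
    \PP\bigl[\rk(P_{\rn{s}}(\rn{v}))<\rk(P)\bigr]\geq\frac{\epsilon}{40C}.
  \end{gather*}
\end{lemma}

\begin{proof}
  Let $\rn{u}$ be another independent uniform vertex of $P$. Each test in $T_P$ is adjacent to exactly one of $\rn{u}$ and
  $\rn{v}$ with probability at least $2\epsilon(1-\epsilon)\geq\epsilon$. Thus $\EE[d_P(\rn{u},\rn{v})]\geq\epsilon$.

  Apply Theorem~\ref{thm:ultra} to the uniform probability measure on $T_P$. It shows that every $s$-component has $d_P$-diameter
  at most $Cs$. So if $s<d_P(u,v)/(10C)$, then $P_s(u)$ and $P_s(v)$ are well separated, with centers $u$ and $v$. By
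  Lemma~\ref{lem:rankbasic}, one of them then has smaller rank than $P$. By symmetry between $\rn{u}$ and $\rn{v}$ and
  by~\eqref{eq:threshold},
  \begin{gather*}
    2\cdot\PP\bigl[\rk(P_{\rn{s}}(\rn{v}))<\rk(P)\bigr]
    \geq\PP\left[\rn{s}<\frac{d_P(\rn{u},\rn{v})}{10C}\right]
    \geq\frac{\epsilon}{10C}-\frac1M
    \geq\frac{\epsilon}{20C}.
    \qedhere
  \end{gather*}
\end{proof}

From now on, expectations are over a \emph{random seed}, whose entries are independent and uniform in $S$.

\begin{lemma}[Total time]\label{lem:time}
  We have $\sum_{i\geq0}\EE[\abs{B_i}]\leq Ln/\epsilon$.
\end{lemma}

\begin{proof}
  Let $\Phi_i\df\sum_{P\in\cP_i}\abs{P}\cdot\rk(P)$. By Proposition~\ref{prop:rank}, $\Phi_0\leq10\ell n$, and clearly
  $\Phi_i\geq0$. The rank of the part containing a given vertex is an integer that never increases, so Lemma~\ref{lem:progress}
  gives
  \begin{gather*}
    \EE[\Phi_i-\Phi_{i+1}]\geq\frac{\epsilon}{40C}\cdot\EE[\abs{B_i}].
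  \end{gather*}
  Sum over $i$ and recall that $L=400\ell C$.
\end{proof}

\begin{lemma}[Damage to a good set]\label{lem:damage}
  Let $\delta\in(0,1/2)$ and let $W$ be $\delta$-good. Then for every $j\geq0$,
  \begin{gather*}
    \EE[\loss(W,\cP_j)]\leq2\delta\sum_{i<j}\EE[\abs{W\cap B_i}].
  \end{gather*}
\end{lemma}

\begin{proof}
  Let $Z_i$ be the number of ordered pairs of vertices of $W$ that lie in different parts of $\cP_i$. Then $Z_0=0$ and
  \begin{gather}\label{eq:Z}
    Z_j=\abs{W}^2-\sum_{P\in\cP_j}\abs{W\cap P}^2\geq\abs{W}\cdot\loss(W,\cP_j).
  \end{gather}

  Condition on $\cP_i$. A pair $(u,v)$ can become separated in round $i+1$ only if it lies in a bad part $P$ and the new
  threshold is less than $d_P(u,v)$. By~\eqref{eq:threshold}, the latter has probability at most $d_P(u,v)$.

  Every test divides $W$ into neighbors and non-neighbors, and one of these classes has size at most $\delta\abs{W}$. A pair
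  distinguished by the test has a member in that class. Hence the test distinguishes at most $2\delta\abs{W}\cdot\abs{W\cap P}$
  ordered pairs of $W\cap P$. Averaging over the tests in $T_P$ and summing over the bad parts $P$ of $\cP_i$, we get
  \begin{gather*}
    \EE[Z_{i+1}-Z_i\mid\cP_i]
    \leq\sum_{P\text{ bad}}\ \sum_{u,v\in W\cap P}d_P(u,v)
    \leq2\delta\abs{W}\cdot\abs{W\cap B_i}.
  \end{gather*}
  Take expectations, sum over $i<j$ and apply~\eqref{eq:Z}.
\end{proof}

\section{Canonical partitions}

The first two theorems of this section together give Theorem~\ref{thm:introcanon}.

\begin{theorem}[Universality]\label{thm:universal}
  Let $\Lit(G)\leq\ell$ and $\epsilon\in(0,1/2)$. With a random seed, the splitting process almost surely stabilizes at an
  invariant partition $\cP$ of $V$ into $\epsilon$-good sets, and its expected running time is $O(Ln^2\abs{T}/\epsilon)$.
  Moreover, the following hold for every $\delta\in(0,1/2)$.
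  \begin{enumerate}
  \item\label{universal:family} For every family $\cQ$ of pairwise disjoint $\delta$-good sets,
    \begin{gather*}
      \EE\Bigl[\sum_{W\in\cQ}\loss(W,\cP)\Bigr]\leq\frac{2L\delta}{\epsilon}\cdot n.
    \end{gather*}
  \item\label{universal:single} If $G$ is transitive, then $\EE[\loss(W,\cP)]\leq(2L\delta/\epsilon)\cdot\abs{W}$ for every
    $\delta$-good set $W$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:time}, almost surely $B_i=\varnothing$ for all large $i$. From then on the partition is constant and its parts
  are good. It is invariant by Lemma~\ref{lem:equiv}. Round $i+1$ computes distances inside the bad parts and tests the new parts
  for goodness, which takes time $O(\abs{B_i}\cdot n\abs{T})$. So the running time also follows from Lemma~\ref{lem:time}.

  Since $\loss(W,\cP_j)$ is non-decreasing in $j$, Lemma~\ref{lem:damage} and monotone convergence give
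  \begin{gather*}
    \EE[\loss(W,\cP)]\leq2\delta\sum_{i\geq0}\EE[\abs{W\cap B_i}].
  \end{gather*}
  For item~\ref{universal:family}, we have $\sum_{W\in\cQ}\abs{W\cap B_i}\leq\abs{B_i}$. For item~\ref{universal:single},
  Lemma~\ref{lem:equiv} forces $B_i$ to be $\varnothing$ or $V$, so $\abs{W\cap B_i}=\abs{W}\cdot\abs{B_i}/n$. In both cases
  Lemma~\ref{lem:time} finishes the proof.
\end{proof}

\begin{theorem}[Canonical stable regularity]\label{thm:canonical}
  Let $\epsilon,\eta\in(0,1/2)$. There is a deterministic algorithm that, given $G$ with $\Lit(G)\leq\ell$, computes in time
  $O_{\ell,\epsilon}(n^2\abs{T})$ a family $\cF(G)$ of pairwise disjoint $\epsilon$-good sets such that:
  \begin{enumerate}
  \item $\cF(G)$ covers at least $(1-\eta)n$ vertices;
  \item $\abs{\cF(G)}\leq16\cdot(16L/\epsilon)^\ell\cdot\lceil8\ln(1/\eta)\rceil$;
  \item every isomorphism $G\to G'$ maps $\cF(G)$ to $\cF(G')$.
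  \end{enumerate}
\end{theorem}

\begin{proof}
  Set
  \begin{align*}
    \delta & \df\frac{\epsilon}{16L}, & K & \df2\delta^{-\ell}, & R & \df\lceil8L/\epsilon\rceil.
  \end{align*}
  For a seed in $S^R$, call a part of $\cP_R$ \emph{large} if it has at least $n/(8K)$ vertices. Call the seed \emph{successful}
  if the large $\epsilon$-good parts of $\cP_R$ cover at least $n/8$ vertices.

  We claim that a successful seed exists. As long as at least $n/2$ vertices are uncovered, use Lemma~\ref{lem:ext} to extract
  from them a $\delta$-good set of size at least $\delta^\ell n/2$. This gives a family $\cQ$ of at most $K$ disjoint
  $\delta$-good sets covering at least $n/2$ vertices. Since $\abs{B_i}$ is non-increasing, Lemmas~\ref{lem:time}
  and~\ref{lem:damage} give
  \begin{gather*}
    \EE\Bigl[\abs{B_R}+\sum_{W\in\cQ}\loss(W,\cP_R)\Bigr]
    \leq\frac{Ln}{\epsilon R}+\frac{2L\delta n}{\epsilon}
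    \leq\frac n4.
  \end{gather*}
  Fix a seed for which the quantity inside the expectation is at most $n/4$. For each $W\in\cQ$, let $P_W$ be a part of $\cP_R$
  with the largest intersection with $W$. The $\epsilon$-good parts among the $P_W$ cover at least $n/2-n/4$ vertices. Those that
  are not large cover at most $K\cdot n/(8K)=n/8$ vertices. So the seed is successful.

  The algorithm tries all seeds in $S^R$ in lexicographic order and stops at the first successful one. It outputs the large
  $\epsilon$-good parts for that seed, of which there are at most $8K$. It then repeats on $G\vert_U$, where $U$ is the set of
  vertices not yet covered, for a total of $\lceil8\ln(1/\eta)\rceil$ stages or until $U$ is empty. Since $G\vert_U$ keeps all
  tests, goodness in $G\vert_U$ is the same as goodness in $G$.

  Each stage shrinks $U$ by a factor of at least $7/8\leq e^{-1/8}$, which proves the first two items. A stage takes time
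  $O(M^RR\cdot\abs{U}^2\abs{T})$, and these times form a geometrically bounded sum. Finally, by Lemma~\ref{lem:equiv}, isomorphic
  graphs have the same successful seeds. An isomorphism therefore matches the outputs of the first stage, and it restricts to an
  isomorphism between the graphs passed to the next stage. The third item follows by induction on the stages.
\end{proof}

In transitive graphs no vertices need to be left out, and the partition is automatically equitable.

\begin{theorem}[Transitive graphs]\label{thm:transitive}
  Let $G$ be transitive with $\Lit(G)\leq\ell$, and let $\epsilon\in(0,1/2)$. Then $V$ has an invariant partition into at most
  $2\cdot(4L/\epsilon)^\ell$ sets that are $\epsilon$-good and of equal size.
\end{theorem}

\begin{proof}
  Let $\delta\df\epsilon/(4L)$, and take a $\delta$-good set $W$ with $\abs{W}\geq\delta^\ell n$ from Lemma~\ref{lem:ext}. By
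  Theorem~\ref{thm:universal}\ref{universal:single}, some outcome $\cP$ has $\loss(W,\cP)\leq\abs{W}/2$, and hence has a part of
  size at least $\delta^\ell n/2$. The automorphisms permute the parts transitively, so all parts have this same size.
\end{proof}

Thus symmetry saves a factor of $1/\epsilon$ over the bound $\epsilon^{-\ell-1}$, which is tight for equipartitions of general
graphs~\cite{CJ26}.

\begin{corollary}[Primitive graphs]\label{cor:primitive}
  Let $G$ be transitive with $\Lit(G)\leq\ell$, and suppose that the only invariant partitions of $V$ are $\{V\}$ and the
  partition into singletons. Then every test $x$ satisfies $\min\{\abs{N(x)},n-\abs{N(x)}\}\leq9L\cdot n^{1-1/\ell}$.
\end{corollary}

\begin{proof}
  Let $\epsilon\df9Ln^{-1/\ell}$. The claim is trivial if $\epsilon\geq1/2$. Otherwise Theorem~\ref{thm:transitive} gives an
  invariant partition into at most $2(4/9)^\ell n<n$ good sets. It must be $\{V\}$, so $V$ is $\epsilon$-good.
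\end{proof}

\section{Regular subgroups}

For a subset $A$ of a finite group $\Gamma$, let $G_A$ be the bipartite graph whose vertices and tests are both copies of
$\Gamma$, with $v$ adjacent to $x$ when $vx\in A$. Since $N(v)=v^{-1}A$, we have $\Lit(G_A)=\Lit(A)$. A subgroup is
$\epsilon$-regular for $A$ exactly when it is $\epsilon$-good in $G_A$.

\begin{theorem}[Stable arithmetic regularity]\label{thm:group}
  Let $A$ be a subset of a finite group $\Gamma$ with $\Lit(A)\leq\ell$, and let $\epsilon\in(0,1/2)$.
  \begin{enumerate}
  \item\label{group:transfer} For every $\delta\in(0,1/2)$ and every set $W$ that is $\delta$-good in $G_A$, there are an
    $\epsilon$-regular subgroup $H$ and $g\in\Gamma$ such that $\abs{W\cap Hg}\geq(1-2L\delta/\epsilon)\abs{W}$.
  \item\label{group:index} There is an $\epsilon$-regular subgroup $H$ of index at most $2\cdot(4L/\epsilon)^\ell$.
  \end{enumerate}
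  In both items, $H$ can be chosen so that $\alpha(H)=H$ for every automorphism $\alpha$ of $\Gamma$ with $\alpha(A)=A$.
\end{theorem}

\begin{proof}
  For each $g\in\Gamma$, the maps $v\mapsto vg$ and $x\mapsto g^{-1}x$ form an automorphism of $G_A$. In particular, $G_A$ is
  transitive. Let $\cP$ be any invariant partition and let $H$ be its part containing the identity. For every $g$, the set $Hg$
  is the part containing $g$. Taking $g\in H$ gives $Hg=H$, so $H$ is a subgroup and $\cP$ consists of its right cosets. If
  $\alpha$ is an automorphism of $\Gamma$ with $\alpha(A)=A$, then $(\alpha,\alpha)$ is an automorphism of $G_A$ that fixes the
  identity, so $\alpha(H)=H$.

  Item~\ref{group:transfer} now follows from Theorem~\ref{thm:universal}\ref{universal:single}, by taking an outcome whose loss
  is at most the expected loss. Item~\ref{group:index} follows from Theorem~\ref{thm:transitive}.
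\end{proof}

Item~\ref{group:transfer} is a transference principle. Any method that finds a large $\epsilon/(4L)$-good set in the graph $G_A$,
with no regard for the group structure, yields an $\epsilon$-regular subgroup at least half as large.

The ultrametric theorem does not require a probability measure, so it also applies to sparse sets in arbitrary groups. Here the
exponent is the VC dimension, and the Littlestone dimension affects only the constant.

\begin{theorem}[Stable sets of small doubling]\label{thm:freiman}
  Let $A$ be a finite non-empty subset of a group $\Gamma$ with $\Lit(A)\leq\ell$, $\VC(A)\leq d$ and
  $\abs{A^{-1}A}\leq K\abs{A}$, and let $\epsilon\in(0,1)$. Then there is a subgroup $H\subseteq AA^{-1}$ such that $A$ is covered
  by at most
  \begin{gather*}
    e(d+1)\cdot(2eCK/\epsilon)^d
  \end{gather*}
  right cosets of $H$, and some union $Y$ of right cosets of $H$ satisfies $\abs{A\symdiff Y}\leq\epsilon\abs{A}$.
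\end{theorem}

\begin{proof}
  Let $s\df\epsilon\abs{A}/C$ and $\Sigma\df\{g\in\Gamma\mid\abs{gA\symdiff A}\leq s\}$. This set is closed under inverses. Let
  $H$ be the subgroup it generates. If $h=g_1\cdots g_m$ with $g_i\in\Sigma$, then consecutive sets in the chain
  $A,g_1A,g_1g_2A,\ldots,hA$ differ in at most $s$ elements. Theorem~\ref{thm:ultra}, applied to the counting measure, gives
  \begin{gather}\label{eq:stab}
    \abs{hA\symdiff A}\leq\epsilon\abs{A}\qquad\text{for every }h\in H.
  \end{gather}
  In particular $hA$ meets $A$, so $H\subseteq AA^{-1}$ and $H$ is finite.

  Let $Z\subseteq A$ be maximal such that $\abs{z^{-1}A\symdiff w^{-1}A}>s$ for all distinct $z,w\in Z$. The sets $z^{-1}A$ lie
  in $A^{-1}A$, and $s\geq(\epsilon/(CK))\abs{A^{-1}A}$. Lemma~\ref{lem:Haussler} therefore bounds $\abs{Z}$ by the quantity in
  the statement. By maximality, each $a\in A$ has some $z\in Z$ with $\abs{a^{-1}A\symdiff z^{-1}A}\leq s$, that is,
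  $az^{-1}\in\Sigma$. Thus $A\subseteq HZ$.

  For each right coset $Q$ of $H$, let $p_Q\df\abs{A\cap Q}/\abs{H}$, and let $Y$ be the union of the cosets with $p_Q>1/2$. Then
  \begin{gather*}
    \abs{A\symdiff Y}
    =\abs{H}\sum_Q\min\{p_Q,1-p_Q\}
    \leq\abs{H}\sum_Q2p_Q(1-p_Q)
    =\frac1{\abs{H}}\sum_{h\in H}\abs{hA\symdiff A},
  \end{gather*}
  which is at most $\epsilon\abs{A}$ by~\eqref{eq:stab}.
\end{proof}

\section{Lower bounds}

\begin{definition}\label{def:paraboloid}
  Let $q$ be an odd prime power. Write elements of $\FF_q^\ell$ as $v=(v',v_\ell)$ with $v'\in\FF_q^{\ell-1}$, and let
  $\langle\cdot,\cdot\rangle$ be the standard bilinear form on $\FF_q^{\ell-1}$. The \emph{paraboloid} is the subset
  \begin{gather*}
    A_{\ell,q}\df\{v\in\FF_q^\ell\mid v_\ell=\langle v',v'\rangle\}
  \end{gather*}
  of the additive group $\FF_q^\ell$.
\end{definition}

\begin{lemma}\label{lem:paraboloid}
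  We have $\Lit(A_{\ell,q})\leq\ell$. If $0<\epsilon<\min\{1/q,1/(2\ell)\}$, then every $\epsilon$-good set in $G_{A_{\ell,q}}$
  is a singleton.
\end{lemma}

\begin{proof}
  Relabel each vertex $v$ by $z\df(v',v_\ell-\langle v',v'\rangle)$. This is a bijection of $\FF_q^\ell$, and
  \begin{gather*}
    v+x\in A_{\ell,q}\iff z_\ell=\langle2x',z'\rangle+\langle x',x'\rangle-x_\ell.
  \end{gather*}
  Since $q$ is odd, the neighborhoods of tests are exactly the affine hyperplanes
  $\Pi_{a,c}\df\{z\mid z_\ell=\langle a,z'\rangle+c\}$, where $a\in\FF_q^{\ell-1}$ and $c\in\FF_q$.

  Consider a $t$-Littlestone tree, and let $F_i$ be the intersection of the first $i$ hyperplanes on its all-ones branch, with
  $F_0\df\FF_q^\ell$. The all-ones leaf lies in $F_t$, and a leaf whose first zero is in position $i$ lies in
  $F_{i-1}\setminus F_i$. So the $F_i$ form a strictly decreasing chain of non-empty affine subspaces, and $t\leq\ell$.

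  Now let $W$ be $\epsilon$-good. For each $a$, the $q$ hyperplanes $\Pi_{a,c}$ partition the space, so one of them contains at
  least $\abs{W}/q>\epsilon\abs{W}$ elements of $W$. By goodness it contains at least $(1-\epsilon)\abs{W}$ of them. Take these
  hyperplanes for $a=0$ and for the $\ell-1$ standard basis vectors $a$. Their intersection is a single point, and it contains at
  least $(1-\ell\epsilon)\abs{W}>\abs{W}/2$ elements of $W$. Hence $\abs{W}=1$.
\end{proof}

\begin{theorem}\label{thm:lower}
  Let $q$ be an odd prime power, let $0<\epsilon<\min\{1/q,1/(2\ell)\}$ and let $\Gamma'$ be any finite group. Then the subset
  $A\df A_{\ell,q}\times\Gamma'$ of $\FF_q^\ell\times\Gamma'$ has $\Lit(A)\leq\ell$, and every subgroup that is
  $\epsilon$-regular for $A$ has index at least $q^\ell$.
\end{theorem}

\begin{proof}
  The graph $G_A$ is obtained from $G_{A_{\ell,q}}$ by duplicating vertices and tests, which does not change the Littlestone
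  dimension. If $H$ is $\epsilon$-regular, then its projection to $\FF_q^\ell$ is $\epsilon$-regular for $A_{\ell,q}$, because all
  non-empty fibers of the projection in $H$ have the same size. By Lemma~\ref{lem:paraboloid}, this projection is trivial.
\end{proof}

Taking $q$ to be the largest prime below $1/\epsilon$ gives index $(1-o_{\epsilon\to0}(1))\cdot\epsilon^{-\ell}$, by the prime
number theorem. Together with Theorem~\ref{thm:group}, this proves Theorem~\ref{thm:introgroup}. For a fixed odd prime $p$, taking
$q$ to be the largest power of $p$ below $1/\epsilon$ shows that the exponent $\ell$ is also optimal in the groups $\FF_p^m$
considered in~\cite{TW19}. Lemma~\ref{lem:paraboloid} likewise shows that the exponents in Theorems~\ref{thm:canonical}
and~\ref{thm:transitive} are optimal.

The next proposition, together with Theorem~\ref{thm:ultra}, proves Theorem~\ref{thm:introultra}.

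\begin{proposition}\label{prop:converse}
  The constant in~\eqref{eq:ultra} cannot be replaced by a number smaller than $2^{\ell+1}-2$. If $\Lit(\cH)=\infty$, then no
  constant makes~\eqref{eq:ultra} true for all finitely supported measures.
\end{proposition}

\begin{proof}
  Let $m\df2^{\ell+1}-2$. The sets $\varnothing,[1],\ldots,[m]$ are fewer than $2^{\ell+1}$ in number, so their Littlestone
  dimension is at most $\ell$. Under the counting measure, consecutive sets are at distance $1$ and the two ends are at distance
  $m$. For the second claim, use the counting measure on the points $x_1,\ldots,x_t$ of Lemma~\ref{lem:Hodges}. Consecutive sets
  $H_i$ are at distance $1$ and the ends are at distance $t-1$.
\end{proof}

We close by checking that two features of Theorem~\ref{thm:canonical} cannot be removed.

\begin{remark}[Bounded VC dimension is not enough]\label{rmk:circle}
  For a large prime $p$, join two distinct elements of $\ZZ/p\ZZ$ when their circular distance is less than $p/4$. Each
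  neighborhood is a union of two arcs, so the VC dimension is bounded independently of $p$. A non-empty invariant family of
  disjoint non-empty sets is the set of cosets of a subgroup. It therefore consists of $p$ singletons, or of a single part whose
  edge density is close to $1/2$. So there is no bounded invariant partition with densities near $0$ or $1$, even if a small
  fraction of exceptional pairs is allowed.
\end{remark}

\begin{remark}[Some vertices must be left out]
  Consider a disjoint union of cliques with $m$ levels, where level $j\in[m]$ consists of two cliques of size $10^j$. Its
  Littlestone dimension is at most $2$: the neighbors of a test form a subset of one clique, and any further test is constant on
  them with at most one exception.

  Suppose that a part $P$ of an invariant partition meets at least two levels. The automorphisms supported on one level act
  transitively on that level and fix a vertex of $P$ in another, so they preserve $P$. Hence $P$ is a union of levels. If $j$ is
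  its highest level, then $2\cdot10^j\leq\abs{P}\leq(20/9)\cdot10^j$, and a vertex of level $j$ has exactly $10^j-1$ neighbors in
  $P$. So $P$ is not $2/5$-good. An invariant partition of all the vertices into $2/5$-good sets thus has at least $m$ parts, and
  one cannot take $\eta=0$ in Theorem~\ref{thm:canonical}.
\end{remark}

\section*{AI usage disclosure}

This manuscript, including its proofs, was produced by an AI system.

\end{document}
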